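\documentclass[a4paper,12pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[left=30mm,right=30mm,top=25mm,bottom=30mm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{A graph minor theorem for infinite graphs of finite modular-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Thomas conjectured in 1989 that the countable graphs are well-quasi-ordered by minors, and Albrechtsen, Jacobs, Knappe and Pitz have extended the conjecture to all graphs with a tree-decomposition into finite parts. We prove both conjectures for graphs of finite modular-width. No common bound on the width is required, so the result contains the graph minor theorem. We also obtain a well-quasi-ordering theorem for minor-closed classes of finite graphs, and show that arbitrary uncountable graphs of modular-width $2$ are not well-quasi-ordered.
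\end{abstract}

\section{Introduction}

Several of the classical well-quasi-ordering theorems remain true for infinite objects. Kruskal's theorem was extended to infinite trees by \citet{nw65trees}, and Higman's lemma to transfinite sequences by \citet{nw65seq,nw68}. For the graph minor theorem of \citet{gm20} the situation is different. \citet{thomas88} showed that it fails for uncountable graphs, and his conjecture that it holds for countable graphs \citep{thomas89} is still open. The known counterexamples have no tree-decomposition into finite parts, which led \citet{ajkp} to the stronger conjecture that all graphs with such a decomposition are well-quasi-ordered by minors.

The earlier results closest to ours are of three kinds.

\begin{enumerate}
\item For every fixed $k$, the graphs of tree-width at most $k$ are well-quasi-ordered by minors, whatever their cardinality \citep{thomas89}. Such a class omits a finite grid, so this theorem does not contain the graph minor theorem.

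\item Graphs that are built by substitution from a fixed finite supply of pieces are well behaved even under the induced subgraph relation. \citet{thomasse} proved that the countable cographs are well-quasi-ordered in this way; see \citet{mckay} for extensions and for related work of Delhomm\'e. Here too, most finite graphs are excluded.

\item Classes that do contain all finite graphs soon run into another open problem. \citet{georgakopoulos} proved that Thomas's conjecture for graphs without infinite paths is equivalent to the conjecture that the finite graphs are better-quasi-ordered. It is not even known whether the minor-closed classes of finite graphs are well-quasi-ordered by inclusion. This is the $\omega^2$-well-quasi-ordering conjecture, whose consequences for graph parameters are developed by \citet{ppt}.
\end{enumerate}

The last obstacle was already pointed out by \citet{rst}, who wrote about Thomas's conjecture and its relatives:
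\begin{quote}
\em There is not much chance of proving these conjectures because they imply that the set of all finite graphs is `second-level better-quasi-ordered' by minor containment, which in itself seems to be a hopelessly difficult problem.
\end{quote}

We do not prove these conjectures in full. We settle them for graphs of finite modular-width, which are roughly the graphs built by substitution from pieces of bounded size, \emph{where the bound may vary from graph to graph}. This class contains every finite graph, every cograph and every graph with a finite vertex cover. The proof compares the finite pieces by means of the hypergraph theorem of \citet{gm23}, with connected groups of large modules serving as hyperedges. That theorem treats hyperedges as cliques, and most of our work consists in finding enough unused vertices in the modules to supply the connections that it asks for.

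\section{Well-quasi-ordering theorems for minors and modules}

Our graphs are simple and, unless stated otherwise, nonempty. They may have any cardinality, and $|G|$ is the number of vertices of $G$. A model of $F$ in $G$ assigns to the vertices of $F$ disjoint nonempty connected sets of vertices of $G$, the branch sets, so that adjacent vertices receive sets joined by an edge. If there is a model, $F$ is a minor of $G$ and we write $F\leq G$. Two graphs are equivalent if each is a minor of the other. For a cardinal $\lambda$, the graph $G+\lambda$ arises from $G$ by adding $\lambda$ isolated vertices.

A module of $G$ is a nonempty set $M$ of vertices such that every vertex outside $M$ is adjacent to all or to none of $M$. The set of vertices of the first kind is denoted by $N(M)$. For $n\geq 2$, we say that $G$ has modular-width at most $n$ if every finite induced subgraph $F$ of $G$ with $|F|\geq2$ can be partitioned into at least $2$ and at most $n$ modules of $F$. For finite graphs this is the parameter of \citet{glo}, apart from the convention that cographs have width $2$. Our main result is the following.

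\begin{theorem}\label{main}
Let $\langle G_i:i\in\N\rangle$ be a sequence of graphs, each of which has finite modular-width and has an orientation in which all out-degrees are finite. Then there are $i<j$ with $G_i\leq G_j$.
\end{theorem}

A countable graph has such an orientation: enumerate its vertices and direct every edge to its earlier end. So does a graph with a tree-decomposition into finite parts. Indeed, root the tree and let $P_v$ be the part nearest to the root that contains $v$. Every edge has an end $v$ such that its other end lies in $P_v$, and we direct it away from $v$. This gives the announced cases of the two conjectures.

\begin{corollary}
The countable graphs of finite modular-width are well-quasi-ordered by minors. So are the graphs of finite modular-width, of any cardinality, that have a tree-decomposition into finite parts.
\end{corollary}

For classes of finite graphs we obtain two cases of the $\omega^2$-well-quasi-ordering conjecture. The second applies, for example, to arbitrary sets of split graphs.

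\begin{corollary}\label{classes}
Let $\langle \C_i:i\in\N\rangle$ be a sequence of sets of finite graphs. Suppose that
\begin{enumerate}[a)]
\item each $\C_i$ has bounded modular-width, with a bound depending on $i$, or
\item there is an $m$ such that no graph in any $\C_i$ has an induced matching with $m$ edges.
\end{enumerate}
Then there are $i<j$ such that every member of $\C_i$ is a minor of a member of $\C_j$.
\end{corollary}

We will derive these results from a theorem about graphs with a given decomposition. If $H$ is a graph and $F_v$ is a graph for each $v\in V(H)$, then $H[F_v]$ is the disjoint union of the $F_v$ together with all edges between $F_u$ and $F_v$ for $uv\in E(H)$. Vertices for which no $F_v$ is specified are left as they are. Note that replacing the $F_v$ by minors yields a minor of $H[F_v]$.

A modular tree is a rooted graph-theoretic tree $T$ together with a graph $H_t$ on the set of children of each inner node $t$. We require that every inner node has at least two children and has a leaf among its descendants. Infinite degrees and infinite branches are allowed. The graph of $T$ has the leaves as its vertices. Two leaves are adjacent if the children of their last common ancestor $t$ that lead to them are adjacent in $H_t$. We write $T_t$ for the subtree formed by $t$ and its descendants, and $G_t$ for its graph. Thus $V(G_t)$ is a module, and $G_t=H_t[G_c]$ for inner nodes $t$. The tree has width at most $w$ if every $H_t$ is edgeless or has at most $w$ vertices.

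\begin{theorem}\label{trees}
The graphs of modular trees of finite width are well-quasi-ordered by minors.
\end{theorem}

We now state the known theorems on which the proof rests. Besides the results of \citet{higman} on finite sequences and terms, we use the theorem of \citet{kruskal} in the following form: finite rooted trees labelled from a well-quasi-order are well-quasi-ordered by injections that preserve the ancestor relation and weakly increase labels.

A hypergraph consists of finitely many vertices, finitely many edges and an incidence relation; the vertices incident with an edge are its ends. Call a set of vertices connected if it is connected in the graph that joins any two ends of a common edge.

\begin{theorem}[Hypergraph theorem, \citet{gm23}]\label{hyper}
Let $\langle \Gamma_i:i\in\N\rangle$ be a sequence of hypergraphs with edges labelled from a well-quasi-order. Then there are $i<j$ and a map $\eta$ that sends the vertices of $\Gamma_i$ to disjoint nonempty connected sets of vertices of $\Gamma_j$, and the edges of $\Gamma_i$ to distinct edges of $\Gamma_j$, with the following properties. The label of $e$ is at most that of $\eta(e)$, and $\eta(e)$ has an end in $\eta(x)$ whenever $x$ is an end of $e$.
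\end{theorem}

For infinite $A\subseteq\N$, let $[A]^\omega$ be the space of infinite subsets of $A$, and put $X^-:=X\setminus\{\min X\}$. An array on $A$ is a locally constant function with domain $[A]^\omega$. An array $f$ with values in a quasi-order is bad if $f(X)\not\leq f(X^-)$ for all $X$. Proofs of the following facts can be found in \citet{simpson}.

\begin{theorem}[\citet{nw65seq,nw65trees,nw68}]\label{nw}
Let $Q$ be a quasi-order.
\begin{enumerate}[a)]
\item An array on $A$ with finitely many values is constant on $[B]^\omega$ for some infinite $B\subseteq A$.
\item Let $<'$ be a well-founded strict partial order on $Q$ that is contained in $\leq$, and let $f_0$ be a bad array on $\N$. Then there is a bad array $f$ on some $A$, with $f(X)\leq' f_0(X)$ for all $X$, such that no bad array $g$ on a subset of $A$ satisfies $g(X)<'f(X)$ for all $X$ in its domain.
\item Order the transfinite sequences over $Q$ by strictly increasing maps of positions that weakly increase the terms. If $s$ is a bad array of such sequences on $A$, then there is a bad array $g$ on a subset of $A$ such that $g(X)$ is always a term of $s(X)$.
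\end{enumerate}
\end{theorem}

\section{Minimal bad arrays of modular trees}

This section proves Theorem \ref{trees}. Call a modular tree tame if its graphs $G_t$ are well-quasi-ordered by minors. We first treat tame trees and then show that all trees of finite width are tame. This division, and the special treatment of subtrees that are equivalent to the whole tree, follow the proof of the infinite tree theorem by \citet{nw65trees}.

Since branches may be infinite, models have to be assembled starting from the root.

\begin{lemma}\label{glue}
Let $T$ be a modular tree with root $r$, and let $\F_t$ be a class of graphs for each node $t$. Suppose that for every inner node $t$ and every $F\in\F_t$ there are $F_c\in\F_c$, for the children $c$ of $t$, with $H_t[F_c]\leq F$. Then $G_r\leq F$ for every $F\in\F_r$.
\end{lemma}

\begin{proof}
Starting with $F_r:=F$, choose recursively graphs $F_t\in\F_t$ and models of $H_t[F_c]$ in $F_t$. By taking unions of branch sets, each model sends vertex sets of $H_t[F_c]$ to vertex sets of $F_t$. This preserves nonemptiness, connectedness, disjointness and the existence of an edge between two disjoint sets.

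For a leaf $x$, take one vertex of $F_x$ and apply these maps along the path to $r$. The result is the branch set of $x$. Let $x,y$ be distinct leaves with last common ancestor $t$, reached through its children $c,d$. The sets obtained for $x$ in $F_c$ and for $y$ in $F_d$ are disjoint in $H_t[F_c]$, and are joined by an edge if $cd\in E(H_t)$. The same therefore holds for their branch sets.
\end{proof}

We will twice use Lemma \ref{glue} to insert new vertices at many nodes at once. For some nodes $t$, put a new node $t^+$ in the place of $t$. Give it $t$ and some new leaves as children, and choose a graph $H_{t^+}$ on these. Suppose that in each case the graph obtained by substituting $G_t$ for $t$ in $H_{t^+}$ is a minor of $G_t$. Then the graph of the enlarged tree is a minor of the graph of $T$. To see this, take $\F_{t^+}=\F_t=\{G_t\}$, with $G_t$ computed in $T$, and take $\{K_1\}$ at the new leaves.

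The next two lemmas provide unused vertices, in finite and in infinite modules respectively.

\begin{lemma}\label{small}
Let $G$ be the graph of a modular tree of width at most $w$, where $w\geq3$. Every finite minor $F$ of $G$ has a model that uses at most $w|F|^2$ vertices.
\end{lemma}

\begin{proof}
Let $P$ be a finite induced path in $G$ with at least four vertices, and let $t$ be the last common ancestor of its vertices. All proper modules of $P$ are singletons, so these vertices lie in the subtrees of distinct children of $t$. Hence $H_t$ contains a copy of $P$, and $|P|\leq w$.

In a model of $F$, choose a vertex in every branch set and one edge of $G$ for every edge of $F$. Within each branch set, keep only the chosen vertex and shortest paths from it to the ends of the chosen edges. At most $w|F|$ vertices of each branch set remain.
\end{proof}

\begin{lemma}\label{spare}
Let $G$ be the graph of a tame modular tree of finite width. If $\kappa:=|G|$ is infinite, then $G+\kappa\leq G$.
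\end{lemma}

\begin{proof}
It suffices to find a node $t$ with $G_t+\kappa\leq G_t$, since $V(G_t)$ is a module. Among the nodes $s$ with $|G_s|=\kappa$, choose one for which $G_s$ is minimal under $\leq$. Let $P$ be the set of nodes $t$ of $T_s$ with $|G_t|=\kappa$, and let $\lambda_t$ be the number of vertices of $G_s$ outside $G_t$. By minimality,
\[G_t+\lambda_t\leq G_s\leq G_t\qquad(t\in P).\]
We are done if some $\lambda_t$ equals $\kappa$. Otherwise any two nodes of $P$ are comparable, so $P$ is a path starting at $s$. If this path is infinite, every vertex of $G_s$ lies outside some $G_t$ with $t\in P$, and so $\sum_{t\in P}\lambda_t\geq\kappa$. Inserting $\lambda_t$ new leaves at each $t\in P\setminus\{s\}$, with $H_{t^+}$ edgeless, gives $G_s+\kappa\leq G_s$.

So suppose that $P$ has a last node $t$. All its children $c$ satisfy $|G_c|<\kappa$. Hence there are infinitely many of them, and $H_t$ is edgeless. Let $\kappa_c$ be the number of children $d$ of $t$ with $G_c\leq G_d$. For every infinite cardinal $\mu$, fewer than $\mu$ children satisfy $\kappa_c<\mu$. Indeed, by tameness they all lie above finitely many of their number, and each of those has fewer than $\mu$ children above it.

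In particular, the set $C$ of children with infinite $\kappa_c$ is cofinite, and at most $\mu$ children have $\kappa_c=\mu$. Ordering by $\kappa_c$ first, we can thus well-order $C\times\{0,1\}$ so that each $(c,\varepsilon)$ has fewer than $\kappa_c$ predecessors. Along this order choose distinct $d(c,\varepsilon)\in C$ with $G_c\leq G_{d(c,\varepsilon)}$. This shows that $G_t$ contains as a minor the disjoint union of $G_t$ and a second copy of every $G_c$ with $c\in C$. The second copies have $\kappa$ vertices in total.
\end{proof}

The comparisons between modules that we obtain from an array need not be transitive, whereas Theorem \ref{hyper} needs a well-quasi-order. This is remedied by a lemma of \citet{pouzet}, which we prove in the form that we need.

\begin{lemma}\label{order}
Let $B\subseteq\N$ be infinite, and let $V_i$, $i\in B$, be disjoint finite sets with union $V$. Call $i$ the level of the elements of $V_i$. Let $R$ be a relation on $V$ that strictly increases levels, and suppose that every infinite sequence $\langle v_l\rangle$ with strictly increasing levels has $l<m$ with $v_l\mathrel{R}v_m$. Then there is a well-quasi-order $\sqsubseteq$ on $V$ such that $u\sqsubseteq v$ implies $u=v$ or $u\mathrel{R}v$.
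\end{lemma}

\begin{proof}
By recursion on the level of $u$, put $u\sqsubset v$ if $u\mathrel{R}v$ and every $u'\sqsubset u$ satisfies $u'\sqsubset v$. This relation is transitive. Suppose that its reflexive closure $\sqsubseteq$ has a bad sequence, and choose one, $\langle v_l\rangle$, in which each term has the least possible level given the earlier terms.

The terms are distinct. By Ramsey's theorem there is an infinite set $I$ of indices on which the levels increase and $v_l\mathrel{R}v_m$ holds for all $l<m$. For such $l,m$ there must be a $u\sqsubset v_l$ with $u\not\sqsubset v_m$. Only finitely many $u$ are possible for each $l$, so after thinning out $I$ we may assume that $u=u_l$ does not depend on $m$. If $I=\{l_0<l_1<\cdots\}$, then
\[v_0,\ldots,v_{l_0-1},u_{l_0},u_{l_1},\ldots\]
is bad by transitivity. This contradicts the choice of $v_{l_0}$.
\end{proof}

We can now compare finite pieces of unbounded size, on the assumption that the modules substituted into them have vertices to spare.

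\begin{lemma}\label{pieces}
Let $B$, $V_i$ and $R$ be as in Lemma \ref{order}. For each $i\in B$, let $J_i$ be a finite graph with $V_i\subseteq V(J_i)$, and let $\preceq$ be a linear order on $V_i$. Then there are $i<j$ and an injection $\varphi:V_i\to V_j$, with $v\mathrel{R}\varphi(v)$ for all $v$, for which the following holds. Given graphs $L_v$ for $v\in V_i$ and $M_z$ for $z\in V_j$, put
\[\lambda_z:=\max\bigl(\{1\}\cup\{|L_v|:\varphi(v)\preceq z\}\bigr).\]
Suppose that for every $z\in V_j$,
\begin{equation}\label{room}
\begin{aligned}
L_v+|J_i|\lambda_z&\leq M_z &&\text{if }z=\varphi(v),\\
|J_i|\lambda_z&\leq |M_z| &&\text{if $z$ is not in the range of $\varphi$.}
\end{aligned}
\end{equation}
Then $J_i[L_v]\leq J_j[M_z]$.
\end{lemma}

\begin{proof}
Call the vertices in $V_i$ large and the other vertices of $J_i$ small. A cluster is a component of the subgraph induced by the large vertices. We turn each cluster into a rooted tree: its $\preceq$-least vertex is the root, and the subtrees are obtained in the same way from the components that remain after deleting the root. Let $D(z)$ consist of $z$ and its descendants in this tree. Then $D(z)$ is connected in $J_i$ and has $z$ as its $\preceq$-least element. Of any two adjacent large vertices, one is an ancestor of the other.

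Label each vertex of these trees by itself. By Lemma \ref{order} and Kruskal's theorem, the labelled trees are well-quasi-ordered. Let $\Gamma_i$ be the following hypergraph on the small vertices of $J_i$. Every edge of $J_i$ between small vertices is an edge of $\Gamma_i$, and carries a special label comparable only with itself. Every cluster is an edge of $\Gamma_i$ as well. Its ends are its small neighbours, and its label is its tree.

Theorem \ref{hyper} gives $i<j$ and a map $\eta$. This map sends clusters to distinct clusters, and the embeddings of their trees combine to an injection $\varphi:V_i\to V_j$ that preserves the ancestor relation. We have $v\sqsubseteq\varphi(v)$, and thus $v\mathrel{R}\varphi(v)$.

Now let $L_v$ and $M_z$ satisfy (\ref{room}). For a connected set $D\subseteq V_j$, a lane over $D$ is a set consisting of one vertex of each $M_z$ with $z\in D$. In $J_j[M_z]$, a lane is connected, and every small neighbour of $D$ has a neighbour in it. If $|D|\geq2$, then every vertex of every $M_z$ with $z\in D$ also has a neighbour in it. We choose the following objects, all pairwise disjoint:
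\begin{itemize}
\item for each $v\in V_i$, a model of $L_v$ in $M_{\varphi(v)}$;
\item for each $v\in V_i$ with $|D(\varphi(v))|\geq2$ and each vertex $x$ of $L_v$, a lane over $D(\varphi(v))$;
\item for each small vertex $x$ of $J_i$ and each cluster of $J_j$ with an end in $\eta(x)$, a lane over that cluster.
\end{itemize}
This is possible by (\ref{room}), because each vertex of $J_i$ accounts for at most $\lambda_z$ of the lanes that meet $M_z$.

The branch set of a vertex $x$ of $L_v$ is its branch set in $M_{\varphi(v)}$, together with its lane if it has one. The branch set of a small vertex $x$ is $\eta(x)$ together with all lanes of $x$. Sets of the first kind are connected by the properties of lanes. So are those of the second kind, since two vertices of $\eta(x)$ that are ends of a common edge of $\Gamma_j$ are adjacent, or have neighbours in a common lane of $x$.

It remains to check the edges of $J_i[L_v]$. Those within some $L_v$ are given by its model, and those between small vertices are given by $\eta$. Let $u,v\in V_i$ be adjacent, with $u$ an ancestor of $v$. Then $\varphi(v)\in D(\varphi(u))\setminus\{\varphi(u)\}$, so each vertex of $L_u$ has a lane in which every vertex of $M_{\varphi(v)}$ has a neighbour. Finally, let a small vertex $x$ be adjacent to $v\in V_i$. Then the cluster of $\varphi(v)$ has an end in $\eta(x)$. If this cluster is a single vertex, that end is adjacent to all of $M_{\varphi(v)}$. Otherwise every vertex of $M_{\varphi(v)}$ has a neighbour in the lane of $x$ over the cluster.
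\end{proof}

In order to apply this lemma, we need each finite module of the target to be much bigger than the modules that it has to serve. We achieve this by measuring sizes on a logarithmic scale whose base grows along the sequence. A weak inequality between two such measurements then forces a wide gap between the sizes themselves.

\begin{lemma}\label{tamewqo}
The graphs of tame modular trees of finite width are well-quasi-ordered by minors.
\end{lemma}

\begin{proof}
Suppose that disjoint tame trees $T^i$, of width at most $w_i$ with $w_i\geq3$, give a bad sequence. Let $Q$ be the set of all their nodes, with $s\leq t$ if $G_s\leq G_t$. Put $s<'t$ if $s$ is a descendant of $t$ and $G_t\not\leq G_s$. This is a strict partial order contained in $\leq$, and it is well-founded by tameness. Apply Theorem \ref{nw}b) to the array that sends $X$ to the root of $T^{\min X}$. We obtain a minimal bad array $f$ on some set $A$, with $f(X)$ a node of $T^{\min X}$.

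Given $X$, call a node $c$ of the subtree at $f(X)$ full if $G_{f(X)}\leq G_c$. Put
\[L_c(X):=\begin{cases}G_{f(X^-)}&\text{if $c$ is full,}\\ G_c&\text{otherwise.}\end{cases}\]
Since $G_{f(X)}\not\leq G_{f(X^-)}$, the hypothesis of Lemma \ref{glue} must fail for the classes $\F_c=\{L_c(X)\}$. It holds at nodes that are not full, as their children are not full either. So there is a full inner node $t(X)$ with $H_{t(X)}[L_c(X)]\not\leq G_{f(X^-)}$. We choose it as a function of $f(X)$ and $f(X^-)$, so that it is locally constant. Then
\begin{equation}\label{bad}
H_{t(X)}[L_c(X)]\not\leq G_{t(X^-)}\qquad\text{for all }X\in[A]^\omega.
\end{equation}
We record three facts about a child $c$ of $t(X)$. If $c$ is not full, then $c<'f(X)$. If $c$ is full, then $G_c$ is infinite, being a proper induced subgraph of $G_{f(X)}$ that is equivalent to it. If $c$ is full for $X$, and $c'$ is a child of $t(X^-)$ that is full for $X^-$, then $L_c(X)\leq G_{c'}$.

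By Theorem \ref{nw}a), we may assume that $H_{t(X)}$ is edgeless for all $X$ or for none. In the first case, let $s(X)$ list the children of $t(X)$ in a well-order fixed for that node, with each full child replaced by a new element $*$ comparable only with itself. The array $s$ is bad by (\ref{bad}). Theorem \ref{nw}c) gives a bad array of terms of $s$, and we may assume that its value is $*$ always or never. The former is impossible for a bad array, and the latter contradicts the minimality of $f$.

We may therefore assume that $|H_{t(X)}|\leq w_{\min X}$ for all $X$. As in the finite range theorem of \citet{nw65seq}, this allows us to make finite data depend on $\min X$ alone. We construct an infinite set $B\subseteq A$, together with integers $g_i\geq2$ and finite graphs $J_i$ for $i\in B$. At each step, let $i$ be the least remaining element of $A$, and choose $g_i$ so that
\begin{equation}\label{growth}
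g_i\geq (w_i+|J_k|)\,g_k^4\qquad\text{for all earlier }k\in B.
\end{equation}
For $X$ with $\min X=i$, call a child $c$ of $t(X)$ large if $|G_c|\geq g_i$. In $H_{t(X)}$, substitute $G_c$ for every child $c$ that is not large. Number the vertices of the resulting graph, by a rule depending only on $t(X)$, so that the large children appear in nondecreasing order of $|G_c|$. There are only finitely many possibilities for this numbered graph with its set of large vertices. By Theorem \ref{nw}a), we can shrink the part of $A$ above $i$ so that only one of them occurs. This defines $J_i$, its set $V_i$ of large vertices and their order $\preceq$. We regard the $J_i$ as disjoint.

For $X\in[B]^\omega$ with $\min X=i$ and for $v\in V_i$, let $c$ be the corresponding child of $t(X)$. Put $L_v(X):=L_c(X)$ and $M_v(X):=G_c$. Full children are large, so
\begin{equation}\label{same}
H_{t(X)}[L_c(X)]\cong J_i[L_v(X)]\qquad\text{and}\qquad G_{t(X)}\cong J_i[M_v(X)].
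\end{equation}
Let $h_v(X):=\lfloor\log_{g_i}|M_v(X)|\rfloor$ if $M_v(X)$ is finite, and $h_v(X):=\omega$ otherwise. Note that $h_v(X)\geq1$. For $i<j$ in $B$, $v\in V_i$, $z\in V_j$ and $X$ beginning with $i,j$, consider the statement
\begin{equation}\label{rel}
L_v(X)\leq M_z(X^-)\quad\text{and}\quad h_v(X)\leq h_z(X^-).
\end{equation}
For each $j$ there are finitely many triples $(i,v,z)$. By applying Theorem \ref{nw}a) above each $j$ in turn, we can thin out $B$ so that the truth of (\ref{rel}) does not depend on $X$. Write $v\mathrel{R}z$ if it is true.

We claim that $R$ satisfies the hypothesis of Lemma \ref{order}. Let $v_i\in V_i$ be given for all $i$ in an infinite set $B'\subseteq B$, and let $c(X)$ be the child of $t(X)$ corresponding to $v_{\min X}$. After shrinking $B'$, this child is full for all $X$ or for none, and the inequality $L_{c(X)}(X)\leq G_{c(X^-)}$ holds for all $X$ or for none. For full children we know that it holds. For the others it holds as well, since otherwise $c$ would be a bad array contradicting the minimality of $f$. The ordinals $h_{v_{\min X}}(X)$ cannot decrease at every step of $X,X^-,X^{--},\ldots$, so (\ref{rel}) holds for some pair $v_i,v_j$. This proves the claim.

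Take $i<j$ and $\varphi$ from Lemma \ref{pieces}, and any $X\in[B]^\omega$ beginning with $i,j$. Put $L_v:=L_v(X)$ and $M_z:=M_z(X^-)$. We verify (\ref{room}) for each $z\in V_j$. If $\varphi(v)\preceq z$, then $|L_v|\leq|M_{\varphi(v)}|\leq|M_z|$. So if $M_z$ is infinite, then $|J_i|\lambda_z\leq|M_z|$, and (\ref{room}) follows from (\ref{rel}) and Lemma \ref{spare}.

Suppose that $M_z$ is finite, and let $\varphi(v)\preceq z$. Then $h:=h_{\varphi(v)}(X^-)$ is finite, and $1\leq h_v(X)\leq h$. Hence $M_v(X)$ is finite, the corresponding child is not full, and
\[|L_v|=|M_v(X)|<g_i^{h+1}\leq g_i^{2h}.\]
Using (\ref{growth}), we get
\[|M_z|\geq|M_{\varphi(v)}|\geq g_j^h\geq(w_j+|J_i|)\,g_i^{4h}\geq(w_j+|J_i|)\,|L_v|^2.\]
As also $|M_z|\geq g_j\geq w_j+|J_i|$, it follows that $|M_z|\geq(w_j+|J_i|)\lambda_z^2$. If $z=\varphi(v)$, then by Lemma \ref{small} some model of $L_v$ in $M_z$ uses at most $w_j\lambda_z^2$ vertices. In either case at least $|J_i|\lambda_z$ vertices are left over, which proves (\ref{room}).

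Lemma \ref{pieces} now gives $J_i[L_v]\leq J_j[M_z]$. By (\ref{same}), this contradicts (\ref{bad}).
\end{proof}

The following lemma removes the assumption of tameness and so completes the proof of Theorem \ref{trees}.

\begin{lemma}\label{alltame}
Every modular tree of finite width is tame.
\end{lemma}

\begin{proof}
Let $W$ consist of the empty graph and the graphs of tame modular trees of finite width. It is well-quasi-ordered by Lemma \ref{tamewqo}. Let $T$ have width at most $w$, and suppose that the set $S$ of nodes $t$ for which $T_t$ is not tame is nonempty. All nodes in $S$ are inner nodes, and descendants of nodes outside $S$ lie outside $S$.

We give each $t\in S$ a type. If $H_t$ has an edge, the type consists of $H_t$, with its vertices numbered, and of the tuple with entry $*$ for each child in $S$ and entry $G_c\in W$ for each other child $c$. Two such types are compared only if their numbered graphs agree, and then coordinatewise, with $*$ comparable only with itself.

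If $H_t$ is edgeless, the type consists of the cardinal number of children in $S$ and of the disjoint union of the $G_c$ for the other children. This union lies in $W$: if there are at least two such children, joining their subtrees under a new root gives a tree whose other graphs all lie in $W$, and which is therefore tame. These pairs are also compared coordinatewise.

Altogether the types form a well-quasi-order. If the type of $t$ is at most that of $t'$, then there is an injection $\pi$ from the children of $t$ in $S$ to the children of $t'$ in $S$ such that
\begin{equation}\label{types}
H_t[F_c]\leq G_{t'},\qquad\text{where $F_c=G_{\pi(c)}$ for $c\in S$ and $F_c=G_c$ otherwise.}
\end{equation}

For $s\in S$, let $S_s$ be the set of nodes of $T_s$ that lie in $S$. The downward closed subsets of a well-quasi-order are well-founded under inclusion, so we can choose $s$ for which the downward closure of the types of $S_s$ is minimal. Then for all $t,s'\in S_s$ there is a $t'\in S_{s'}$ whose type is at least that of $t$.

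Put $\F_t:=\{G_{s'}:s'\in S_s\}$ for $t\in S_s$, and $\F_t:=\{G_t\}$ for the other nodes of $T_s$. By (\ref{types}), Lemma \ref{glue} applies and gives $G_s\leq G_{s'}$ for all $s'\in S_s$. Thus every graph $G_t$ with $t$ in $T_s$ is equivalent to $G_s$ or lies in $W$. So $T_s$ is tame, contrary to $s\in S$.
\end{proof}

\section{Modular trees for graphs of finite modular-width}

An infinite graph of finite modular-width need not be the graph of a modular tree of finite width. It may have no suitable first partition, and repeated partitioning may fail to isolate some of its vertices. We show that the orientation in Theorem \ref{main} removes both difficulties up to equivalence.

A graph with such an orientation has no subgraph $K_{\aleph_0,\aleph_1}$. Otherwise some vertex on the uncountable side would receive no edge from the countable side, and would have infinite out-degree.

\begin{lemma}\label{split}
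Let $G$ be a connected graph of modular-width at most $n$, with at least two vertices and with no subgraph $K_{\aleph_0,\aleph_1}$. Then $G$ is countable and contains an infinite clique, or it can be partitioned into at least $2$ and at most $n$ modules.
\end{lemma}

\begin{proof}
The least module containing a nonempty set $U$ is obtained by repeatedly adding vertices that have both a neighbour and a non-neighbour in the current set. We call it the module generated by $U$. Each of its vertices is obtained from finitely many vertices of $U$ by finitely many such additions.

Suppose that no finite set generates $V(G)$. As $G$ is connected, $N(M)\neq\emptyset$ for every proper module $M$. Given a finite nonempty $U$, we can thus choose $v_0,v_1,\ldots$ so that $v_l\in N(M_l)$, where $M_l$ is generated by $U\cup\{v_k:k<l\}$. These vertices form an infinite clique contained in $N(M_0)$, so $M_0$ is countable. Hence finite sets, and therefore countable sets, generate countable modules. If $G$ were uncountable, we could continue the construction for $\omega_1$ steps and obtain an uncountable clique. So the first alternative holds.

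Now suppose that a finite set $U$ generates $V(G)$; then $|U|\geq2$. Every finite set of vertices is contained in a finite induced subgraph $F$ whose vertex set is generated by $U$ within $F$. Partition $F$ into between $2$ and $n$ modules. None of them contains $U$. By compactness, $V(G)$ therefore has a colouring with $n$ colours that is not constant on $U$, and in which no vertex distinguishes two vertices of a colour class other than its own. The nonempty colour classes are the required modules.
\end{proof}

\begin{lemma}\label{twin}
Let $G$ have modular-width at most $n$ and an orientation with finite out-degrees. Then $G$ is equivalent to the graph of a modular tree of width at most $n$.
\end{lemma}

\begin{proof}
We build a tree of modules with root $V(G)$. A module is terminal if it is a singleton, or if it is countable and contains an infinite clique. The children of any other module are its components if it is disconnected, and the parts given by Lemma \ref{split} if it is connected.

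Consider an infinite branch $b=\langle M_l:l\in\N\rangle$. Infinitely many $M_l$ are connected, and each of these contains a vertex $u_l\in N(M_{l+1})$. The $u_l$ form a clique. Thus every $M_l$ contains an infinite clique, and is uncountable since it is not terminal. It follows that each $N(M_l)$ is finite and that $I_b:=\bigcap_lM_l$ is countable.

Call the vertices in the sets $I_b$ limit vertices. The neighbours of a vertex of $I_b$ outside $I_b$ are the vertices of $N_b:=\bigcup_lN(M_l)$. None of these is a limit vertex. Otherwise two disjoint uncountable modules, on different branches, would be joined by an edge and hence by all possible edges.

Let $G^*$ arise from $G$ by turning every infinite terminal module into a clique. Mapping each of these modules into an infinite clique that it already contained embeds $G^*$ in $G$, so the two graphs are equivalent. Let $G^\circ$ be $G^*$ without its limit vertices. Every module in our tree meets $G^\circ$, because the $u_l$ are not limit vertices. Extend the tree at each infinite terminal module by splitting off one vertex at a time, along an enumeration. With the evident graphs $H_t$, we obtain a modular tree of width at most $n$ whose graph is $G^\circ$. We write $G^\circ_t$ for the graphs of its subtrees. It remains to prove that $G^*\leq G^\circ$.

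Let $b=\langle M_l\rangle$ be an infinite branch of the original tree with $I_b\neq\emptyset$, and pick $x_b\in I_b$. Since $x_b$ has finite out-degree, some edge $u_mx_b$ is directed towards $x_b$. By Lemma \ref{alltame}, the descending sequence of graphs $G^\circ_{M_l}$ is eventually constant up to equivalence. Choose a tail $\tau_b$ of $b$ on which it is constant and which begins after $M_m$.

A node $t$ lies on only finitely many of these tails, since the corresponding vertices $x_b$ are distinct out-neighbours of the finite set $N(t)$. Moreover, let $t=M_l\in\tau_b$ and $k\in\N$. Then $G^\circ_t$ has as a minor the graph obtained by joining a clique of size $k$ completely to $G^\circ_t$. Indeed, take $k$ of the vertices $u_{l'}$ with $l'\geq l$, together with the graph of a module further along $b$.

At every node $t$ that lies on some tail, we may therefore insert one new leaf $a_{t,b}$ for each $b$ with $t\in\tau_b$, taking $H_{t^+}$ to be complete. By the remark after Lemma \ref{glue}, the resulting graph $G^+$ is a minor of $G^\circ$. In $G^+$, the set $\{a_{t,b}:t\in\tau_b\}$ is an infinite clique, and every vertex of $N_b$ is adjacent to all but finitely many of its members. Partition this clique into $|I_b|$ infinite sets, and use them as the branch sets of the vertices in $I_b$. Together with the vertices of $G^\circ$ as singletons, these sets form a model of $G^*$ in $G^+$.
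\end{proof}

Theorem \ref{main} follows at once from Lemma \ref{twin} and Theorem \ref{trees}. We turn to its consequence for finite graphs.

\begin{proof}[Proof of Corollary \ref{classes}]
For a), we may assume that each $\C_i$ is closed under induced subgraphs. The finite graphs of modular-width at most $n$ are the values of terms built from $K_1$ by finitely many substitution operations. By Higman's theorem on terms, they are well-quasi-ordered as induced subgraphs. So $\C_i$ is a finite union of sets that are directed and downward closed under that relation.

Each of these sets has a cofinal chain. The union of the chain is a countable graph whose finite induced subgraphs are exactly the members of the set, and which thus has finite modular-width. In this way $\C_i$ is represented by a finite list of graphs to which Theorem \ref{main} applies. By Higman's lemma there are $i<j$ such that every graph in the $i$th list is a minor of one in the $j$th list. A finite minor of a graph is a minor of one of its finite induced subgraphs, so $i$ and $j$ are as required.

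For b), suppose first that the graphs in some $\C_j$ with $j>0$ have arbitrarily large matchings. Order the edges of such a matching and the two ends of each edge, and colour pairs of its edges by the adjacencies between their ends. There is no induced matching with $m$ edges, so Ramsey's theorem yields arbitrarily large complete bipartite subgraphs. Then every finite graph is a minor of a member of $\C_j$, and we are done.

Otherwise, for each $j>0$, the graphs in $\C_j$ have vertex covers of size at most some $c_j\geq1$. Grouping the remaining vertices by their neighbourhoods shows that their modular-width is at most $c_j+2^{c_j}$, and a) applies.
\end{proof}

\section{Possible improvements}

One may ask whether either hypothesis of Theorem \ref{main} can be relaxed. Theorem \ref{trees} already covers some graphs without the required orientation, such as those obtained from a finite graph by replacing its vertices with independent sets of arbitrary cardinalities. The orientation cannot simply be omitted, however. Antichains of graphs of size $\aleph_1$ were found by \citet{komjath}, and the stationary set argument given by \citet{pitz} works for cographs as well.

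\begin{theorem}
There is an infinite antichain under minors of graphs of size $\aleph_1$ and modular-width $2$.
\end{theorem}

\begin{proof}
For each countable limit ordinal $\alpha>0$, fix an increasing $\omega$-sequence $c_\alpha$ cofinal in $\alpha$. Given a set $S$ of such ordinals, take the tree order $\omega_1^{<\omega}$ and add each $\alpha\in S$ as a new element above the initial segments of $c_\alpha$. Let $G^S$ be the comparability graph. Each of its finite induced subgraphs is disconnected or has a vertex adjacent to all others, so it has modular-width $2$.

Let $S,S'$ be disjoint and stationary, and suppose that there is a model of $G^S$ in $G^{S'}$. Put $U_\gamma:=\gamma^{<\omega}\cup(S\cap\gamma)$ and $U'_\gamma:=\gamma^{<\omega}\cup(S'\cap\gamma)$. For all $\gamma$ in a closed unbounded set, the branch sets that meet $U'_\gamma$ are exactly those of the vertices in $U_\gamma$. Choose such a $\gamma$ in $S$.

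The branch set of the vertex $\gamma$ lies in a component $D$ of $G^{S'}-U'_\gamma$. This vertex has infinitely many neighbours in $U_\gamma$, and each of their branch sets contains a vertex of $U'_\gamma$ with a neighbour in $D$. On the other hand, $D$ has a least element in the tree order, and the neighbours of $D$ are the predecessors of this element. Since $\gamma\notin S'$, that element is a finite sequence, so $D$ has only finitely many neighbours. This is a contradiction. Infinitely many disjoint stationary sets thus give the required antichain.
\end{proof}

Relaxing the finiteness of the width leads back to the open problems of the introduction. For a nonempty set $\C$ of finite graphs, add to each member a vertex adjacent to all its vertices, and let $G_{\C}$ be the disjoint union of the results. Then $G_{\C}\leq G_{\C'}$ implies that every member of $\C$ is a minor of a member of $\C'$; compare the use of suspensions by \citet{georgakopoulos}. So a version of Theorem \ref{trees} for trees in which every $H_t$ is merely finite or edgeless would already imply the full $\omega^2$-well-quasi-ordering conjecture.

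A smaller step would be to treat the countable graphs that omit some finite path as a subgraph, the path again depending on the graph. Such a graph can have infinitely many components attached to one finite set, in patterns that distinguish the vertices of that set from one another. Theorem \ref{hyper} gives no control over which ends of a large edge are used for which purpose, and Lemma \ref{pieces} succeeds because this does not matter for modules. We do not know how to handle the general patterns.

\end{document}
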